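\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assm}[theorem]{Assumption}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title{Umbrella sampling with collective variables:\\
A short proof of the relative error guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Santana-Gijzen and Weare proved that the eigenvector method for umbrella
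sampling (EMUS) achieves small relative error when the target mixes well on the
fibers of a low-dimensional collective variable map. We give a short proof of
their theorem, for the same estimator and with Gaussian windows. We compare the
noise in each window with the total quantity being estimated, instead of with
the mean in that window. One pointwise inequality then covers both log-Lipschitz
observables and indicators of convex sets. The bounds also improve: the windows
do not depend on the accuracy $\epsilon$, the sample size is proportional to
$\epsilon^{-2}$ in both cases, and the prefactor $e^{\widetilde O(d^3)}$ in the
collective variable dimension $d$ becomes $e^{\widetilde O(d)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Many computations in statistics and molecular simulation come down to an
integral
\[
\pi[g]=\int g(x)\,\pi(dx),\qquad \pi(x)\propto e^{-V(x)},\quad x\in\R^D,
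\]
with $D$ large. Averaging along one Markov chain is inefficient if the chain is
trapped in a mode, or if $g$ lives on a set that the chain rarely visits. Both
obstacles can be overcome when they are confined to a few known coordinates
$\theta(x)\in\R^d$, called collective variables (CVs). A general theorem to this
effect was obtained in \cite[Theorem 1.6]{LSW26}, and our purpose is to simplify
its proof. We first recall the method and the earlier arguments that we draw on.

\paragraph{Umbrella sampling.}
In umbrella sampling \cite{TV77}, one samples many copies of $\pi$, each
localized to a window in CV space, and reweights the results. EMUS
\cite{TVWD16} takes as weights the stationary vector of an estimated overlap
matrix. Its asymptotic variance was analyzed in \cite{DTVW20}, with applications
to low temperatures and tail probabilities. The non-asymptotic analysis in
\cite{LSW26} controls the weights by the entrywise perturbation bound of
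\cite{OC93} (see also \cite{TVW15}), and the mixing within a window by the
two-scale log-Sobolev criterion of \cite{Lel09} (see also \cite{GOVW09}).
Elementary variants of these two results suffice for us, and we prove them in
Lemma~\ref{l:det} and Proposition~\ref{p:mix}.

\paragraph{Relative error for rare events.}
Much of the work in \cite{LSW26} goes into bounding the relative variance within
each window. For log-Lipschitz observables this uses Herbst's argument and a
fine, padded lattice on which the sum of the windows is nearly constant. For an
indicator, the relative variance blows up in windows far from the event. The
upper bound is therefore proved by smoothing the indicator, and the lower bound
by discarding windows, comparing lattice sums with integrals, and estimating a
boundary layer.

Our proof needs none of these steps, because a window far from the event
contributes little noise on the scale of $\pi[g]$. We keep three devices from
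\cite{LSW26}: contracting the domain by a factor of two, comparing a convex set
with a scaled copy of itself, and changing measure by Cauchy--Schwarz with a
fourth moment. Bounding a sum of relative errors by the inequalities of Minkowski
and Markov is a standard step, used for sequential Monte Carlo in \cite{LCV26}.

\subsection{Problem Statement \& Assumptions}

The setting is that of \cite{LSW26}. Let $V$ be $C^2$, let
$\theta:\R^D\to\R^d$ be smooth, let $\cA\subset\R^d$ be bounded and convex, and
put $K_U=\theta^{-1}(\cA)$. We identify a function $f$ on $\R^d$ with
$f\circ\theta$, use the same letter for a measure and its density, and write
\[
I_f=\int_{K_U}f\,d\pi .
\]

\begin{assm}[Truncation]\label{a:trunc}
$I_1\ge1-\delta_\pi$ and $I_g\ge(1-\delta_g)\pi[g]$.
\end{assm}

\begin{assm}[Push-forward measure]\label{a:push}
The measure $\mu=\theta_\#\pi$ has density $e^{-A}$, where
$\|\nabla^2A\|_{\mathrm{op}}\le\ell$ on $\R^d$ and $|\nabla A|\le G$ on $\cA$.
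\end{assm}

\begin{assm}[CV map]\label{a:cv}
The Jacobian $J=\nabla\theta\in\R^{d\times D}$ has rank $d$, and
$JJ^{\mathsf T}\succeq m\,\mathrm{Id}$ on $K_U$ for some $m>0$. Let
$b=J^{\mathsf T}(JJ^{\mathsf T})^{-1}$, with columns $b_\alpha$, and let
$P=\mathrm{Id}-bJ$ be the projection onto the tangent space of the fiber. The
local mean force $\Phi_\alpha=b_\alpha\cdot\nabla V-\dv b_\alpha$ satisfies
$\|\nabla\Phi\,P\|_{\mathrm{op}}\le\Lambda$ on $K_U$.
\end{assm}

The conditional laws $\pi_z=\pi(\,\cdot\mid\theta=z)$ are given by the coarea
formula: $\mu(z)\pi_z$ has density $\pi\det(JJ^{\mathsf T})^{-1/2}$ with respect
to surface measure on $\theta^{-1}(z)$.

\begin{assm}[Log-Sobolev inequality on the fibers]\label{a:lsi}
For all $z\in\cA$, $\Ent_{\pi_z}(f^2)\le2C\,\pi_z[|P\nabla f|^2]$ whenever the
right side is finite.
\end{assm}

\begin{assm}[Observable]\label{a:g}
The observable $g$ is a function of $\theta$, of one of two kinds.
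\begin{enumerate}
\item (Log-Lipschitz) $\log g$ is $L_g$-Lipschitz on the CV space.
\item (Indicator) $g=\mathbf 1_E$, where $E$ is convex and
$B(c,\rho)\subseteq E\subseteq B(c,R)$ with $0<\rho<R$. We put $\kappa=R/\rho$.
\end{enumerate}
\end{assm}

Our $m$ and $C$ are the constants $m_\theta$ and $C_{LS}^{(\theta)}$ of
\cite{LSW26}.

\subsection{Algorithm}\label{s:alg}

The input is a family of positive windows $\psi_1,\dots,\psi_L$ and a connected
undirected graph $\cG$ on $\{1,\dots,L\}$. We write $i\sim j$ for distinct
adjacent vertices; sums over $i\sim j$ run over ordered pairs. Set
\[
S=\sum_k\psi_k,\qquad f^*=\frac fS,\qquad Z_k=\int_{K_U}\psi_k\,d\pi,\qquad
\pi_k=\frac{\mathbf 1_{K_U}\psi_k\,\pi}{Z_k},\qquad F_{ij}=\pi_i[\psi_j^*].
\]
These definitions give the two identities behind EMUS:
\begin{equation}\label{e:id}
\sum_kZ_k\,\pi_k[f^*]=I_f,\qquad
Z_iF_{ij}=\int_{K_U}\frac{\psi_i\psi_j}{S}\,d\pi=Z_jF_{ji}.
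\end{equation}
The sparse estimator of \cite[Algorithm 1]{LSW26} is computed in three steps.
\begin{enumerate}
\item Draw $N$ samples in each window $i$. Let $\bar g_i^*$, $\bar1_i^*$ and
$\bar F_{ij}$ be the sample means of $g^*$, $1^*$ and $\psi_j^*$.
\item Form the stochastic matrix $\bar F^0$ whose off-diagonal entries are
$\bar F_{ij}$ for $i\sim j$ and $0$ otherwise. It is irreducible, so it has a
unique stationary probability vector $\bar w$, and $\bar w>0$.
\item Return $\bar\pi[g]=\sum_k\bar w_k\bar g_k^*\big/\sum_k\bar w_k\bar1_k^*$.
\end{enumerate}
The samples in window $k$ are the endpoints of independent runs of reflected
Langevin dynamics on $K_U$, each of duration $T$ and with initial law
$\nu_{k,0}$. This is the $\pi_k$-reversible diffusion whose Dirichlet form is the
closure of $f\mapsto\pi_k[|\nabla f|^2]$ on $C_c^\infty(\R^D)|_{K_U}$.

\subsection{Main theorem}

We write $u\lesssim v$ if $u\le(2d)^{ad}\,v$ for an absolute constant $a$. Define
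\[
(\lambda,M)=
\begin{cases}
(L_g,\ 1)&\text{for log-Lipschitz }g,\\
\bigl(\rho^{-1},\ \kappa^d\,\pi[g]/I_g\bigr)&\text{for indicator }g,
\end{cases}
\]
and
\begin{equation}\label{e:par}
H=\frac1{mC}+\Lambda^2C,\qquad \beta=\ell+G^2+\lambda^2+H,\qquad
K=1+\diam(\cA)\sqrt\beta .
\end{equation}

\begin{theorem}\label{t:main}
Let $\epsilon>0$ and $0<\delta<1$, and let Assumptions
\ref{a:trunc}--\ref{a:g} hold with
$\max\{\delta_\pi,\delta_g\}\le1-e^{-\epsilon/4}$. There are $L\le(2K)^d$
Gaussian windows, a connected graph $\cG$ of degree at most $5^d$, and a number
\[
n\lesssim\frac{K^{2d}M^2}{\min\{\epsilon,1\}^2}
\]
with the following property. If $\chi^2(\nu_{k,0}\|\pi_k)\le B$ for all $k$, and
\[
N\ge n/\delta,\qquad T\ge\tfrac32\,C\log(Bn),
\]
then $|\log\bar\pi[g]-\log\pi[g]|\le\epsilon$ with probability at least
$1-\delta$. Moreover, one can always take
\begin{equation}\label{e:G}
G\le\sqrt{\ell\epsilon/2}+(1+\sqrt d)\,\ell\diam(\cA).
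\end{equation}
\end{theorem}

For an indicator, $M\le e^{\epsilon/4}\kappa^d$, with $M=\kappa^d$ if
$E\subseteq\cA$. Thus for $\epsilon\le1$ we may take $T=O(C\log(BN))$ and
\[
N=\frac{e^{\widetilde O(d)}K^{2d}}{\epsilon^2\delta}
\quad\text{(log-Lipschitz)},\qquad
N=\frac{e^{\widetilde O(d)}(\kappa K)^{2d}}{\epsilon^2\delta}
\quad\text{(indicator)},
\]
for a total diffusion time $LNT$. By \eqref{e:G}, $K$ is polynomially bounded in
$\diam(\cA)$, $\ell$, $\lambda$ and $H$, up to a factor $\sqrt d$. This gives
both parts of \cite[Theorem 1.6]{LSW26}. The dependence on $m,\Lambda,C$ in that
theorem is made precise in \cite[Section 8]{LSW26} through the same quantity $H$,
including its term $1/(mC)$. Remark~\ref{r:compare} compares the explicit bounds.

\paragraph{Theory vs.\ practice.}
We retain the idealizations of \cite{LSW26}: the overlap matrix is sparsified,
the diffusion is reflected and run in continuous time, and the samples within a
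window are independent. We have not optimized the constants.

\section{Proof overview}

\paragraph{Error decomposition.}
Section~\ref{s:err} bounds the error of EMUS by a sum of normalized errors of
sample means. That sum is controlled by a single number $Q$, built from
$1/F_{ij}$ and $Z_k\|f^*\|_{L^4(\pi_k)}/I_f$ for $f=1,g$.

\paragraph{CV space estimates.}
In Section~\ref{s:net} we center windows of width $h=\beta^{-1/2}$ on a maximal
$h$-separated subset of $\cA$. Each window distribution has Gaussian tails on
the scale $h$, and this gives $F_{ij}\gtrsim1$ for neighbors.

\paragraph{The observables.}
Section~\ref{s:obs} shows that $Z_kf(z)/I_f$ grows at most exponentially with
the distance from $z$ to the center of window $k$. The Gaussian tails absorb this
growth, so $Q\lesssim LM$.

\paragraph{Sampling.}
Section~\ref{s:mix} derives a Poincar\'e inequality for $\pi_k$ from the law of
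total variance. This determines $T$.

\section{Relative Error of the Estimator}\label{s:err}

\subsection{Main Result}

In this section the positive windows and the connected graph are arbitrary. We
list the normalized statistics used by the algorithm as pairs $(k,Y)$ of a window
and a function:
\[
\bigl(i,\ \psi_j^*/F_{ij}\bigr)\ \text{ for }i\sim j,\qquad
\bigl(k,\ Z_kf^*/I_f\bigr)\ \text{ for }1\le k\le L\text{ and }f=1,g.
\]
Let $\bar Y_k$ be the sample mean of $Y$ in window $k$. Summing over the list,
define
\[
W=\sum_{(k,Y)}\bigl|\bar Y_k-\pi_k[Y]\bigr|,\qquad
Q=\sum_{(k,Y)}\|Y\|_{L^4(\pi_k)} .
\]
Note that $Q\ge1$ by \eqref{e:id}.

\begin{proposition}[General error bound]\label{p:err}
Let $0<\eta\le1$, $n\ge(8Q/\eta)^2$ and $N\ge n/\delta$. Suppose that the samples
in each window $k$ are i.i.d.\ from a law $\nu_k$ with
$\chi^2(\nu_k\|\pi_k)\le1/n$. Then, with probability at least $1-\delta$,
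\[
|\log\bar\pi[g]-\log(I_g/I_1)|\le3\eta/4 .
\]
\end{proposition}

\subsection{Eigenvector Error}

\begin{lem}[Deterministic bound]\label{l:det}
If $W\le1/2$, then $|\log\bar\pi[g]-\log(I_g/I_1)|\le2W$.
\end{lem}

\begin{proof}
Put $s_k=\log(\bar w_k/Z_k)$ and $a_{ij}=\log(\bar F_{ij}/F_{ij})$. Fix
$t\in[\min s,\max s)$. By stationarity, the flows in the two directions across
the cut $\{k:s_k\le t\}$ are equal. Since $\cG$ is connected, some edge with
$s_i\le t<s_j$ therefore has $\bar w_i\bar F_{ij}\ge\bar w_j\bar F_{ji}$.
Dividing by $Z_iF_{ij}=Z_jF_{ji}$ gives $s_j-s_i\le a_{ij}-a_{ji}$. The intervals
$[s_i,s_j)$ obtained in this way cover $[\min s,\max s)$, so
\[
\max s-\min s\le\sum_{i\sim j}|a_{ij}| .
\]
Let $\bar I_f=\sum_kZ_k\bar f_k^*$. All terms in $\bar\pi[g]$ are non-negative,
so replacing $\bar w_k=e^{s_k}Z_k$ by $Z_k$ changes $\log\bar\pi[g]$ by at most
$\max s-\min s$. Hence
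\[
\Bigl|\log\bar\pi[g]-\log\frac{I_g}{I_1}\Bigr|
\le\sum_{i\sim j}\Bigl|\log\frac{\bar F_{ij}}{F_{ij}}\Bigr|
+\sum_{f=1,g}\Bigl|\log\frac{\bar I_f}{I_f}\Bigr| .
\]
By \eqref{e:id}, the distances from $1$ of the ratios on the right sum to at most
$W$. Now use $|\log x|\le2|x-1|$ for $x\ge1/2$.
\end{proof}

\subsection{Proof of Section Main Result}

\begin{proof}[Proof of Proposition~\ref{p:err}]
For each pair $(k,Y)$, Cauchy--Schwarz in $L^2(\pi_k)$ gives
\[
|\nu_k[Y]-\pi_k[Y]|\le\frac{\|Y\|_{L^4(\pi_k)}}{\sqrt n},\qquad
\Var\bar Y_k\le\frac{\nu_k[Y^2]}N
\le\frac{\sqrt{1+1/n}}{N}\,\|Y\|_{L^4(\pi_k)}^2 .
\]
Thus $W\le Q/\sqrt n+W'$, where $W'=\sum_{(k,Y)}|\bar Y_k-\nu_k[Y]|$ has
$\mathbb E[(W')^2]\le4Q^2/N$ by Minkowski's inequality. By Markov's inequality,
$W'>2Q/\sqrt n$ has probability at most $n/N\le\delta$. Outside this event,
$W\le3Q/\sqrt n\le3\eta/8$, and Lemma~\ref{l:det} applies.
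\end{proof}

\section{A Gaussian Net in the CV Space}\label{s:net}

Let $h=\beta^{-1/2}$. By \eqref{e:par}, each of $Gh$, $\lambda h$ and $\ell h^2$
is at most $1$. In particular, $\log\mu$ is $h^{-1}$-Lipschitz on the convex set
$\cA$. Take a maximal set of points $y_1,\dots,y_L\in\cA$ with pairwise distances
at least $h$, and define
\[
r_k(z)=\frac{|z-y_k|}h,\qquad \psi_k=e^{-r_k^2/2},\qquad
i\sim j\iff0<|y_i-y_j|<2h .
\]
Multiplying all windows by a common normalizing constant would not change the
estimator.

\begin{lem}[Coverage]\label{l:net}
The graph is connected, its degrees are at most $5^d$, and $L\le(2K)^d$. On
$\cA$ we have $e^{-1/2}\le S\lesssim1$.
\end{lem}

\begin{proof}
By maximality, the open balls of radius $h$ about the centers cover the connected
set $\cA$. So their intersection graph, which is $\cG$, is connected, and
$S\ge e^{-1/2}$. The open balls of radius $h/2$ are disjoint. Comparing volumes,
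at most $(2t+1)^d$ centers lie within distance $th$ of any point. This bounds the
degrees and $L$, and gives
\[
S\le\sum_{t=0}^\infty(2t+3)^de^{-t^2/2}
\le d!\sum_{t=0}^\infty e^{2t+3-t^2/2}\lesssim1.\qedhere
\]
\end{proof}

\begin{lem}[Tails and overlap]\label{l:tail}
For every $k$, $\pi_k[e^{r_k^2/4}]\le2^{d+1}$. For $i\sim j$, $F_{ij}\gtrsim1$.
\end{lem}

\begin{proof}
The map $z\mapsto(z+y_k)/2$ sends $\cA$ into itself and has Jacobian determinant
$2^{-d}$. It halves $r_k$ and lowers $\log\mu$ by at most $r_k(z)/2$. Since
$r/2\le r^2/8+1/2$, integrating over its image gives
\[
Z_k\ge2^{-d}\int_\cA e^{-r_k^2/8-r_k/2}\,d\mu
\ge2^{-d-1}\int_\cA e^{-r_k^2/4}\,d\mu
=2^{-d-1}Z_k\,\pi_k[e^{r_k^2/4}] .
\]
If $i\sim j$, then $r_j\le r_i+2$, so $\psi_j\ge e^{-4-r_i^2}$. By
Lemma~\ref{l:net} and Jensen's inequality,
\[
F_{ij}\gtrsim\pi_i[e^{-r_i^2}]\ge\pi_i[e^{r_i^2/4}]^{-4}\gtrsim1.\qedhere
\]
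\end{proof}

\section{Analysis of Log-Lipschitz and Indicator Observables}\label{s:obs}

The next proposition is the only place where the regularity of $g$ is used.

\begin{proposition}[Pointwise bound]\label{p:obs}
For $f=1,g$, every $k$ and every $z\in\cA$,
\begin{equation}\label{e:point}
Z_k\,f(z)\lesssim M\,e^{r_k(z)}\,I_f .
\end{equation}
Consequently, $\|Z_kf^*/I_f\|_{L^4(\pi_k)}\lesssim M$.
\end{proposition}

\begin{proof}
Suppose that $\log\varphi$ is $h^{-1}$-Lipschitz on $\cA$. For $u\in\cA$ we have
$|z-u|/h\le r_k(z)+r_k(u)$. Since $r\le1+r^2/4$,
\begin{equation}\label{e:ratio}
\psi_k(u)\,\frac{\varphi(z)}{\varphi(u)}\le e^{1+r_k(z)}\,e^{-r_k(u)^2/4}.
\end{equation}

\emph{Log-Lipschitz $f$, including $f=1$.}
With $\varphi=f$, \eqref{e:ratio} gives $\psi_k(u)f(z)\le e^{1+r_k(z)}f(u)$.
Integrating over $\cA$ against $\mu(du)$ proves \eqref{e:point}, since $M\ge1$.

\emph{Indicator $f=\mathbf 1_E$.}
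We may assume $z\in E$. With $\varphi=1/\mu$, integrating \eqref{e:ratio} over
$\cA$ against $du$ gives
\[
Z_k\le e^{1+r_k(z)}(4h)^d\mu(z).
\]
Let $t=h/(2R)$, which is less than $1$ because $h\le\rho$. By convexity, $E$
contains the ball $(1-t)z+tB(c,\rho)$. This ball lies within distance $2tR=h$ of
$z$, so on it $A\le A(z)+Gh+\ell h^2/2\le A(z)+3/2$. Its radius is $h/(2\kappa)$,
so it contains a cube of side $h/(\kappa\sqrt d)$. Therefore
\[
h^d\mu(z)\le e^{3/2}(\kappa\sqrt d)^d\mu(E)\lesssim MI_g ,
\]
and \eqref{e:point} follows.

Finally, $S\ge e^{-1/2}$ on $\cA$, and
$\pi_k[e^{4r_k}]\le e^{16}\pi_k[e^{r_k^2/4}]\lesssim1$ by Lemma~\ref{l:tail}.
With \eqref{e:point}, this gives the bound on the $L^4$ norm.
\end{proof}

\section{Efficient Sampling}\label{s:mix}

A measure $\nu$ has Poincar\'e constant $C_P$ if
$\Var_\nu f\le C_P\,\nu[|\nabla f|^2]$. We use three classical facts.
\begin{enumerate}
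\item[(a)] A probability density proportional to $e^{-U}$ on an open convex set,
with $\nabla^2U\succeq H\,\mathrm{Id}$, has Poincar\'e constant $1/H$. This is
the Brascamp--Lieb inequality; see \cite{BL00}.
\item[(b)] A log-Sobolev inequality with constant $C$, normalized as in
Assumption~\ref{a:lsi}, implies a Poincar\'e inequality with constant $C$
\cite[Chapter 5]{BGL14}.
\item[(c)] If the stationary law of a reversible diffusion has Poincar\'e
constant $C_P$ for its Dirichlet form, then in time $T$ the $\chi^2$-divergence
from that law contracts by a factor $e^{-2T/C_P}$ \cite[Chapter 4]{BGL14}.
\end{enumerate}
The following is the variance form of the two-scale argument of
\cite{GOVW09,Lel09}.

\begin{proposition}[Mixing]\label{p:mix}
Each $\pi_k$ has Poincar\'e constant $3C$. Hence the law $\nu_{k,T}$ of the
diffusion at time $T$ satisfies $\chi^2(\nu_{k,T}\|\pi_k)\le Be^{-2T/(3C)}$.
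\end{proposition}

\begin{proof}
Since $\psi_k$ is constant on fibers, the conditional laws of $\pi_k$ are the
$\pi_z$. Its marginal $\mu_k\propto e^{-A-\beta|z-y_k|^2/2}$ on $\cA$ has
Poincar\'e constant $1/H$ by (a), because $\beta-\ell\ge H$.

Let $f\in C_c^\infty(\R^D)$ and $\hat f(z)=\pi_z[f]$. Integration by parts
(Appendix~\ref{s:app}) gives the mean force formula
\begin{equation}\label{e:mean}
\nabla\hat f(z)=\pi_z[b^{\mathsf T}\nabla f]-\Cov_{\pi_z}(f,\Phi),
\qquad z\in\operatorname{int}\cA .
\end{equation}
We have $\|b\|_{\mathrm{op}}\le m^{-1/2}$, since
$b^{\mathsf T}b=(JJ^{\mathsf T})^{-1}$. By (b),
$\Var_{\pi_z}f\le C\pi_z[|\nabla f|^2]$, and
$\Var_{\pi_z}(v\cdot\Phi)\le C\Lambda^2$ for unit vectors $v$. Cauchy--Schwarz in
\eqref{e:mean} yields
\[
|\nabla\hat f(z)|^2\le(m^{-1/2}+C\Lambda)^2\,\pi_z[|\nabla f|^2]
\le2CH\,\pi_z[|\nabla f|^2].
\]
By the law of total variance,
\[
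\Var_{\pi_k}f=\int\Var_{\pi_z}f\;\mu_k(dz)+\Var_{\mu_k}\hat f
\le(C+2C)\,\pi_k[|\nabla f|^2].
\]
The second claim follows from (c).
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Use the windows and graph of Section~\ref{s:net}. The sum $Q$ has at most $5^dL$
overlap terms, each at most $1/F_{ij}\lesssim1$ by Lemma~\ref{l:tail}. Its other
$2L$ terms are each $\lesssim M$ by Proposition~\ref{p:obs}. Hence
$Q\lesssim K^dM$.

Let $\eta=\min\{\epsilon,1\}$ and $n=(8Q/\eta)^2$; any upper bound for this
number works equally well. Proposition~\ref{p:mix} gives
$\chi^2(\nu_{k,T}\|\pi_k)\le1/n$. By Proposition~\ref{p:err}, with probability at
least $1-\delta$,
\[
|\log\bar\pi[g]-\log(I_g/I_1)|\le3\epsilon/4 .
\]
Both $I_1$ and $I_g/\pi[g]$ lie in $[e^{-\epsilon/4},1]$, so
$|\log(I_g/I_1)-\log\pi[g]|\le\epsilon/4$. This proves the error bound.

It remains to check \eqref{e:G}. Let $\Delta=\diam(\cA)$. Since $\cA$ has volume
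at most $\Delta^d$, some $z\in\cA$ has $\mu(z)\ge e^{-\epsilon/4}\Delta^{-d}$. By
Assumption~\ref{a:push},
\[
1\ge\mu(z)\int_{\R^d}e^{-\nabla A(z)\cdot u-\ell|u|^2/2}\,du
\ge e^{-\epsilon/4}(\ell\Delta^2)^{-d/2}e^{|\nabla A(z)|^2/(2\ell)} .
\]
Taking logarithms and using $\log x\le x$ gives
$|\nabla A(z)|^2\le\ell\epsilon/2+d\ell^2\Delta^2$. On $\cA$, the gradient
differs from $\nabla A(z)$ by at most $\ell\Delta$, and \eqref{e:G} follows.
\end{proof}

\begin{rem}[Explicit dependencies]\label{r:compare}
Let $\epsilon\le1$. The sample sizes in \cite[Section 8]{LSW26} are
$e^{\widetilde O(d^3)}K_{LL}^{3d}/(\epsilon^2\delta)$ and
$e^{\widetilde O(d^3)}K_{ind}^{3d}/(\epsilon^{d+2}\delta)$, in the notation used
there. In the log-Lipschitz case, $K\le K_{LL}$. The indicator analysis there
assumes $E\subseteq\cA$, so one may take $R\le\diam(\cA)$. Then both $K$ and
$\kappa^2\le\kappa\diam(\cA)/\rho$ are $O(K_{ind})$, and
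$(\kappa K)^2=O(K_{ind}^3)$. So Theorem~\ref{t:main} implies these bounds too.
\end{rem}

\begin{rem}[Variation along the fibers]
The extension in \cite[Section 5]{LSW26} allows $g>0$ with
$|P\nabla\log g|\le L_{\mathrm{fiber}}$ and with $\hat g(z)=\pi_z[g]$ being
$L_g$-log-Lipschitz. Herbst's bound \cite[Chapter 5]{BGL14} and Jensen's
inequality give
\[
\pi_z[g^4]\le e^{4\pi_z[\log g]+8CL_{\mathrm{fiber}}^2}
\le e^{8CL_{\mathrm{fiber}}^2}\,\hat g(z)^4 .
\]
Applying Proposition~\ref{p:obs} to $\hat g$ shows that Theorem~\ref{t:main}
holds for such $g$ with $M=e^{2CL_{\mathrm{fiber}}^2}$.
\end{rem}

\appendix
\section{Appendix}\label{s:app}

Formula \eqref{e:mean} is standard in free energy calculations \cite{Lel09}. We
include a derivation that allows unbounded fibers.

\begin{proof}[Proof of \eqref{e:mean}]
We have $Jb=\mathrm{Id}$ and $\dv(\pi b_\alpha)=-\pi\Phi_\alpha$. For
$\phi\in C_c^\infty(\operatorname{int}\cA)$, expand the identity
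$\int\dv\bigl(\phi(\theta)f\pi b_\alpha\bigr)\,dx=0$ and condition on $\theta$.
The result is that, as distributions on $\operatorname{int}\cA$,
\begin{equation}\label{e:weak}
\partial_\alpha(\mu\hat f)=\mu\,\pi_z[b_\alpha\cdot\nabla f-f\Phi_\alpha].
\end{equation}
By the coarea formula, $z\mapsto\pi_z[u]$ is continuous whenever $u$ is
continuous and compactly supported. Thus $\hat f$ is $C^1$ and \eqref{e:weak}
holds pointwise.

Now apply \eqref{e:weak} to smooth compactly supported cutoffs
$0\le\zeta_j\le1$ with $\zeta_j\to1$ and $\|\nabla\zeta_j\|_\infty\to0$.
Provided $\pi_z[|\Phi_\alpha|]$ is locally bounded in $z$, dominated convergence
gives $\partial_\alpha\mu=-\mu\,\pi_z[\Phi_\alpha]$ as distributions. To check
this proviso, note that (b) gives $\Var_{\pi_z}\Phi_\alpha\le C\Lambda^2$ and
\[
\bigl|\pi_z[\zeta_j\Phi_\alpha]-\pi_z[\zeta_j]\,\pi_z[\Phi_\alpha]\bigr|
\le C\Lambda\|\nabla\zeta_j\|_\infty .
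\]
Choose the cutoffs to be increasing. Then $\pi_z[\zeta_j]\ge1/2$ near any given
point, for all large $j$. So $\pi_z[\Phi_\alpha]$ is a locally uniform limit of
the continuous functions $\pi_z[\zeta_j\Phi_\alpha]/\pi_z[\zeta_j]$. It is
therefore continuous, and
$\pi_z[|\Phi_\alpha|]\le|\pi_z[\Phi_\alpha]|+\Lambda\sqrt C$ is locally bounded.

Hence $\partial_\alpha\mu=-\mu\,\pi_z[\Phi_\alpha]$ pointwise. Substituting this
into \eqref{e:weak} and dividing by $\mu$ gives \eqref{e:mean}.
\end{proof}

\end{document}
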